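\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ma}[1]{M_{(#1),(\alpha,\alpha)}^{(\infty,\infty),(1,1)}}

\begin{document}

\title[A short proof for symbols in $\alpha$-modulation spaces]
{A short proof of the $L^2$-boundedness of pseudo-differential operators
with symbols in $\alpha$-modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\alpha$-modulation spaces, pseudo-differential operators,
Fourier multipliers, commutators}

\subjclass[2020]{42B35, 47G30}

\maketitle

\section{Introduction}\label{section1}
By the theorem of Calder\'on-Vaillancourt \cite{CV},
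a pseudo-differential operator is bounded on $L^2(\R^n)$
if its symbol is bounded together with all its derivatives.
Much less smoothness suffices.
The work of Cordes \cite{Cordes}, Kato \cite{Kato},
Coifman-Meyer \cite{CM-1} and others
led to the critical order $n/2$ in each of the variables $x$ and $\xi$,
and Sugimoto \cite{Sugimoto} proved the boundedness for symbols
in the critical Besov space $B^{(\infty,\infty),(1,1)}_{(n/2,n/2)}$.
Sj\"ostrand \cite{Sjostrand} later found a sufficient condition
of another kind, namely that the symbol belong to the modulation space
$M^{\infty,1}$.

Kobayashi-Sugimoto-Tomita \cite{KST} joined these two results
by means of Gr\"obner's $\alpha$-modulation spaces.
The purpose of this note is to give a short, self-contained proof
of their main theorem:

\begin{thm}[{\cite[Theorem 1.1]{KST}}]\label{thm:main}
For each $0 \le \alpha \le 1$, the estimate
\[
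\|\sigma(X,D)f\|_{L^2}
\le C\|\sigma\|_{\Ma{\alpha n/2,\alpha n/2}}\|f\|_{L^2}
\]
holds with a constant $C$ independent of
$\sigma \in \Ma{\alpha n/2,\alpha n/2}(\R^n\times\R^n)$
and $f \in \calS(\R^n)$.
\end{thm}

The endpoints $\alpha=0$ and $\alpha=1$ are the theorems of Sj\"ostrand
and Sugimoto.
Section \ref{section2} recalls the symbol class,
and Section \ref{section3} contains the proof.

The point is to obtain the bound $C(RR')^{n/2}\|\sigma\|_{L^\infty}$
for the operator norm when the Fourier transforms of $\sigma$
in $x$ and in $\xi$ are supported in balls of radii $R,R' \ge 1$.
We read it off from the identity
\begin{equation}\label{eq:intro}
\sigma(X,D)f(x)
=\int_{\R^n} v(x-t)\,\tau(t,D)[u(\cdot-t)f](x)\,dt.
\end{equation}
Here $\sigma=v*\tau$ is a convolution in $x$ alone,
$v$ is supported in a ball of radius about $1/R$,
and $u$ is a cutoff to a ball of radius about $R'$.
Inserting the cutoff causes no error,
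because the Fourier multiplier $\tau(t,D)$ has a compactly supported kernel.
One application of the Cauchy-Schwarz inequality and one of Plancherel's theorem
then give the bound
$\|v\|_{L^2}\|u\|_{L^2}\|\tau\|_{L^\infty}$, which has the required size.

Let us compare this with earlier arguments.
The bound itself is known.
In \cite{KST} its two factors come from two separate estimates,
which rest on three lemmas of \cite{Sugimoto}.
That proof also approximates the symbol by Schwartz functions,
and this requires a counting lemma for $\alpha$-coverings.
None of these steps occurs here.
Boulkhemair \cite{Boulkhemair} singled out symbols with compact spectrum
as the essential case, and proved a finer estimate for them,
in terms of uniformly local $L^2$-norms, which we do not need.
Writing a symbol as the convolution of a bounded function
with the symbol of a trace class operator
is the idea of Cordes \cite{Cordes} and Kato \cite{Kato},
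and \eqref{eq:intro} can be viewed as a rank one instance of it.
The use of a sliding window together with Plancherel's theorem
is familiar from Hwang's proof \cite{Hwang}
of the Calder\'on-Vaillancourt theorem.
His basic estimate takes one derivative in each coordinate,
so that applied directly it gives $(RR')^n$ in place of $(RR')^{n/2}$.

The closest construction known to us is in a second paper of
Kobayashi-Sugimoto-Tomita \cite[Section 3]{KST-2}, on trace class operators.
They divide the Fourier transform of each piece of the symbol
by that of a modified Rihaczek distribution,
a function of $2n$ variables that changes from piece to piece.
They show that it does not vanish by the positivity of a cosine,
and then estimate the derivatives of the quotients uniformly.
Together with the method of Cordes and Kato,
this would also give Theorem \ref{thm:main}.
We use the same devices of division and positivity.
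The simplification is that it is enough to divide in $x$ alone,
by a single fixed function, since the support of the kernel
takes care of the variable $\xi$.
The uniform bounds then follow by scaling,
and no phase space distribution or trace norm is needed.

The identity \eqref{eq:intro} also applies to commutators
with a Lipschitz function.
These were studied by Calder\'on \cite{Calderon} for singular integrals,
and by Coifman-Meyer \cite{CM-2} and Marschall \cite{Marschall}
for pseudo-differential operators.
We obtain the following:

\begin{thm}\label{thm:comm}
For each $0 \le \alpha \le 1$, the estimate
\[
\|[\sigma(X,D),a]f\|_{L^2}
\le C\|\nabla a\|_{L^\infty}
\|\sigma\|_{\Ma{\alpha n/2,\alpha n/2+1}}\|f\|_{L^2}
\]
holds with a constant $C$ independent of the Lipschitz function $a$,
of the symbol $\sigma \in \Ma{\alpha n/2,\alpha n/2+1}(\R^n\times\R^n)$
and of $f \in \calS(\R^n)$.
\end{thm}

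In \cite[Theorem 1.2]{KST} the second index is $\alpha n+1$.
Theorem \ref{thm:comm} therefore contains that result,
and lowers the regularity required in $\xi$ by $\alpha n/2$.
It is proved in Section \ref{section4}.

\section{Preliminaries}\label{section2}
We write $B(c,R)$ for the open ball with center $c$ and radius $R$,
and put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
$\calF f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.
For a bounded continuous function $\sigma$ on $\R^n\times\R^n$
and $f \in \calS(\R^n)$, let
\[
\sigma(t,D)f(x)
=\frac{1}{(2\pi)^n}\int_{\R^n}e^{ix\cdot\xi}\,\sigma(t,\xi)\,
\widehat f(\xi)\,d\xi
\qquad (t,x \in \R^n).
\]
For fixed $t$ this is a Fourier multiplier.
Taking $t=x$ defines the pseudo-differential operator $\sigma(X,D)f(x)$.

We use two facts about a multiplier $m \in L^\infty(\R^n)$
acting on $h \in \calS(\R^n)$.
The first is Plancherel's bound
$\|m(D)h\|_{L^2}\le\|m\|_{L^\infty}\|h\|_{L^2}$.
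The second is that, for an open set $U$,
\begin{equation}\label{eq:local}
m(D)h(x)=0
\qquad\text{if $\supp\widehat m\subset U$ and $h=0$ on $x+U$}.
\end{equation}
Indeed, $m(D)h(x)=(2\pi)^{-n}\langle\widehat m,h(x+\cdot)\rangle$
by the definition of the distribution $\widehat m$.

We next recall the symbol class, as defined in \cite{KST}
on the basis of Borup-Nielsen \cite{BN}.
Let $0\le\alpha\le1$.
An $\alpha$-covering is a countable covering $\calQ$ of $\R^n$
with the following properties, all constants being independent of $Q\in\calQ$:
\begin{enumerate}
\item $Q$ meets at most $n_0$ members of $\calQ$;
\item $|Q|\asymp\langle\xi\rangle^{\alpha n}$ uniformly in $\xi\in Q$;
\item $R_Q\le Kr_Q$, where $r_Q$ is the supremum of the radii of balls
contained in $Q$, and $R_Q$ is the infimum of the radii of balls containing $Q$.
\end{enumerate}
As $\operatorname{diam}Q\le 2Kr_Q\le C|Q|^{1/n}$,
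there is a constant $A\ge1$ with
\begin{equation}\label{eq:ball}
Q\subset B(\xi,A\langle\xi\rangle^{\alpha})
\qquad (\xi\in Q,\ Q\in\calQ).
\end{equation}
The covering is locally finite:
the members meeting a given ball lie in a fixed larger ball by \eqref{eq:ball},
have measures bounded below, and overlap at most $n_0$ times.

Fix an $\alpha$-covering $\calQ$, points $x_Q,\xi_Q\in Q$,
and functions $\psi_Q\in\calS(\R^n)$ with $\supp\psi_Q\subset Q$,
$\sum_Q\psi_Q=1$ and $\sup_Q\|\calF^{-1}\psi_Q\|_{L^1}<\infty$.
For $\sigma\in\calS'(\R^n\times\R^n)$ put
$\sigma_{Q,Q'}=\psi_Q(D_x)\psi_{Q'}(D_\xi)\sigma$.
The space $\Ma{s_1,s_2}(\R^n\times\R^n)$ is defined by the finiteness of
\[
\|\sigma\|_{\Ma{s_1,s_2}}
=\sum_{Q,Q'\in\calQ}\langle x_Q\rangle^{s_1}\langle\xi_{Q'}\rangle^{s_2}
\|\sigma_{Q,Q'}\|_{L^\infty}.
\]

Suppose that this norm is finite and $s_1,s_2\ge0$.
Then the series $\sum\sigma_{Q,Q'}$ of bounded smooth functions
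converges absolutely and uniformly.
Its sum is $\sigma$, since by local finiteness the two have the same
Fourier transform on $C_c^\infty(\R^{2n})$.
Hence $\sigma$ is bounded and continuous, and
\begin{equation}\label{eq:sum}
\sigma(X,D)f(x)=\sum_{Q,Q'\in\calQ}\sigma_{Q,Q'}(X,D)f(x)
\qquad (f\in\calS(\R^n),\ x\in\R^n).
\end{equation}

\section{Pseudo-differential operators and Fourier multipliers}
\label{section3}
Theorem \ref{thm:main} follows from one lemma.
Choose $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$,
and let $v_0$ be the characteristic function of $B(0,1/2)$.
The smooth function
$\widehat{v_0}(y)=\int_{|x|<1/2}\cos(x\cdot y)\,dx$
is positive on $B(0,2)$, so that
\[
w_0=\calF^{-1}[\chi/\widehat{v_0}]\in\calS(\R^n).
\]
The functions $\chi,v_0,w_0$ are fixed from now on,
and $C_n$ denotes a constant depending only on $n$.

\begin{lem}\label{lem:main}
Let $c,c'\in\R^n$ and $R,R'\ge1$.
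Suppose that $\sigma$ is bounded and continuous, and that
\begin{equation}\label{eq:spec}
\supp\calF[\sigma(\cdot,\xi)]\subset B(c,R),
\qquad
\supp\calF[\sigma(x,\cdot)]\subset B(c',R')
\end{equation}
for all $x,\xi\in\R^n$. Then, for $f\in\calS(\R^n)$,
\[
\|\sigma(X,D)f\|_{L^2}\le C_n(RR')^{n/2}\|\sigma\|_{L^\infty}\|f\|_{L^2}.
\]
\end{lem}

\begin{proof}
Put
\[
v(x)=R^ne^{ic\cdot x}v_0(Rx),
\qquad
w(x)=R^ne^{ic\cdot x}w_0(Rx),
\qquad
u(x)=\chi\Bigl(\frac{x-c'}{2R'}\Bigr),
\]
and let $\tau(\cdot,\xi)=w*\sigma(\cdot,\xi)$ and $f_t=u(\cdot-t)f$.
The function $\tau$ is continuous, and by scaling
\begin{equation}\label{eq:norms}
\|v\|_{L^2}\|u\|_{L^2}=(2RR')^{n/2}\|v_0\|_{L^2}\|\chi\|_{L^2},
\qquad
\|\tau\|_{L^\infty}\le\|w_0\|_{L^1}\|\sigma\|_{L^\infty}.
\end{equation}

Since $\widehat v(y)\widehat w(y)=\chi((y-c)/R)$ equals $1$ on $B(c,R)$,
we have $\sigma(\cdot,\xi)=v*\tau(\cdot,\xi)$.
Fubini's theorem gives
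\[
\sigma(X,D)f(x)=\int_{\R^n}v(x-t)\,\tau(t,D)f(x)\,dt.
\]
If $v(x-t)\ne0$, then $|x-t|<1\le R'$, so $f-f_t$ vanishes on
$B(x+c',R')\subset B(t+c',2R')$.
For such $x$ and $t$, \eqref{eq:local} and \eqref{eq:spec} show that
\[
\tau(t,D)(f-f_t)(x)=\int_{\R^n}w(t-s)\,\sigma(s,D)(f-f_t)(x)\,ds=0.
\]
This proves the identity
\begin{equation}\label{eq:identity}
\sigma(X,D)f(x)=\int_{\R^n}v(x-t)\,\tau(t,D)f_t(x)\,dt,
\end{equation}
in which $\tau(t,D)f_t(x)$ is a continuous function of $(t,x)$.
By the Cauchy-Schwarz inequality in $t$ and Plancherel's theorem in $x$,
\begin{equation}\label{eq:estimate}
\begin{split}
\|\sigma(X,D)f\|_{L^2}^2
&\le\|v\|_{L^2}^2\int_{\R^n}\int_{\R^n}|\tau(t,D)f_t(x)|^2\,dx\,dt\\
&\le\|v\|_{L^2}^2\|\tau\|_{L^\infty}^2\int_{\R^n}\|f_t\|_{L^2}^2\,dt
=\|v\|_{L^2}^2\|\tau\|_{L^\infty}^2\|u\|_{L^2}^2\|f\|_{L^2}^2.
\end{split}
\end{equation}
The lemma now follows from \eqref{eq:norms}.
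\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Fourier transforms of $\sigma_{Q,Q'}(\cdot,\xi)$ and
$\sigma_{Q,Q'}(x,\cdot)$ contain the factors $\psi_Q$ and $\psi_{Q'}$,
respectively.
By \eqref{eq:ball}, $\sigma_{Q,Q'}$ therefore satisfies \eqref{eq:spec} with
\begin{equation}\label{eq:param}
c=x_Q,\qquad R=A\langle x_Q\rangle^{\alpha},\qquad
c'=\xi_{Q'},\qquad R'=A\langle\xi_{Q'}\rangle^{\alpha}.
\end{equation}
From \eqref{eq:sum} and Lemma \ref{lem:main} we conclude that
\[
\|\sigma(X,D)f\|_{L^2}
\le C_nA^n\sum_{Q,Q'\in\calQ}
\langle x_Q\rangle^{\alpha n/2}\langle\xi_{Q'}\rangle^{\alpha n/2}
\|\sigma_{Q,Q'}\|_{L^\infty}\|f\|_{L^2}.
\qedhere
\]
\end{proof}

\section{Commutators and Fourier multipliers}\label{section4}
We turn to Theorem \ref{thm:comm}.
A Lipschitz function $a$ grows at most linearly,
so $af\in L^2(\R^n)$ for $f\in\calS(\R^n)$.
Thus $[T,a]f=T(af)-aTf$ is defined whenever $T$ is bounded on $L^2(\R^n)$.
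We first treat a smooth Lipschitz function and one piece of the symbol.

\begin{lem}\label{lem:comm}
Let $\sigma$ be as in Lemma \ref{lem:main},
and let $b$ be a smooth function whose derivatives of every positive order
are bounded. Then, for $f\in\calS(\R^n)$,
\[
\|[\sigma(X,D),b]f\|_{L^2}
\le C_n(|c'|+R')(RR')^{n/2}
\|\nabla b\|_{L^\infty}\|\sigma\|_{L^\infty}\|f\|_{L^2}.
\]
\end{lem}

\begin{proof}
We keep the notation of the proof of Lemma \ref{lem:main}.
Since $bf\in\calS(\R^n)$, we may apply \eqref{eq:identity} to both $bf$ and $f$.
The constant $b(t)$ commutes with $\tau(t,D)$, and so
\begin{align*}
[\sigma(X,D),b]f(x)
&=\int_{\R^n}v(x-t)\,\tau(t,D)\bigl[(b-b(t))f_t\bigr](x)\,dt\\
&\qquad-\int_{\R^n}v(x-t)\,(b(x)-b(t))\,\tau(t,D)f_t(x)\,dt.
\end{align*}
In the first integral $\supp f_t\subset B(t+c',4R')$, which gives
\[
\|(b-b(t))f_t\|_{L^2}\le(|c'|+4R')\|\nabla b\|_{L^\infty}\|f_t\|_{L^2}.
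\]
In the second, $|b(x)-b(t)|\le\|\nabla b\|_{L^\infty}$ wherever $v(x-t)\ne0$.
Estimating each integral as in \eqref{eq:estimate}, we get
\[
\|[\sigma(X,D),b]f\|_{L^2}
\le(|c'|+4R'+1)\|\nabla b\|_{L^\infty}
\|v\|_{L^2}\|\tau\|_{L^\infty}\|u\|_{L^2}\|f\|_{L^2}.
\]
It remains to use \eqref{eq:norms} and $R'\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
As in \cite{KST}, we split $a$ into a smooth part and a bounded part.
Let $b=\rho*a$, where $\rho\in C_c^\infty(B(0,1))$ is nonnegative
and has integral $1$.
Then $b$ satisfies the hypothesis of Lemma \ref{lem:comm},
and both $\|\nabla b\|_{L^\infty}$ and $\|a-b\|_{L^\infty}$
are at most $\|\nabla a\|_{L^\infty}$.
By Theorem \ref{thm:main}, $\sigma(X,D)$ extends to a bounded operator
on $L^2(\R^n)$, and
\[
\|[\sigma(X,D),a-b]f\|_{L^2}
\le C\|\nabla a\|_{L^\infty}\|\sigma\|_{\Ma{\alpha n/2,\alpha n/2}}\|f\|_{L^2}.
\]
For the smooth part, apply \eqref{eq:sum} to $bf$ and to $f$,
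and then Lemma \ref{lem:comm} with the parameters \eqref{eq:param}.
Since $|c'|+R'\le(1+A)\langle\xi_{Q'}\rangle$, this yields
\begin{align*}
&\|[\sigma(X,D),b]f\|_{L^2}\\
&\qquad\le C\|\nabla a\|_{L^\infty}\sum_{Q,Q'\in\calQ}
\langle x_Q\rangle^{\alpha n/2}\langle\xi_{Q'}\rangle^{\alpha n/2+1}
\|\sigma_{Q,Q'}\|_{L^\infty}\|f\|_{L^2}.
\end{align*}
Adding the two estimates proves the theorem.
\end{proof}

\end{document}
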